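\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\fv{{\mathfrak v}}
\def\fp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\ff{{\mathfrak f}}
\def\oG{{\overline G}}
\def\oL{{\overline\Lambda}}
\def\Nrd{{\rm Nrd}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }

\begin{document}
\title[Classes of fake projective planes]{A short determination of the classes of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction}

\para{1.1.} A compact complex surface other than ${\mathbb P}^2_{\bC}$ whose Betti numbers are $1,0,1,0,1$ is called a fake projective plane. Mumford [Mu] gave the first example. By Yau's theorem [Ya], such a surface is the quotient of the unit ball in $\bC^2$ by a torsion-free cocompact lattice $\Pi\subset{\rm PU}(2,1)$ with Euler--Poincar\'e characteristic $\chi(\Pi)=3$. Klingler [Kl] and Yeung [Ye] showed that $\Pi$ is arithmetic. Prasad and Yeung [PY] then proved that the fake projective planes form twenty-eight classes, and Cartwright and Steger [CS] enumerated the members of these classes by computer. The purpose of this paper is to give a much shorter proof of the theorem of Prasad and Yeung.

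\para{1.2.} We first explain what a class is. Let $k$ be a totally real field of degree $d$, $v_o$ a real place of $k$, and $\ell$ a totally complex quadratic extension of $k$. Let $A$ be a central simple $\ell$-algebra of degree $3$, with an involution $\sigma$ inducing the conjugation of $\ell/k$. Write $U$ for the unitary group of $(A,\sigma)$, $G$ for its special unitary group, and $\oG$ for the adjoint group. We require that $G(k_{v_o})\cong{\rm SU}(2,1)$ and that $G$ be compact at the other real places.

The algebras $A$ which occur are those that ramify only above places of $k$ split in $\ell$, with opposite invariants at conjugate places. The pair $(A,\sigma)$ is determined up to isomorphism by $A$ and $v_o$. This is the Hasse principle ([Sc], Chapter 10), together with the fact that over a nonarchimedean local field all hermitian forms of rank $3$ are similar. Opposite algebras give the same $G$.

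A collection $(P_v)$ of parahoric subgroups $P_v\subset G(k_v)$, one for each finite place $v$, is {\it coherent} if $\prod P_v$ is an open subgroup of the finite adelic group. Let $\Gamma$ be its stabilizer in $\oG(k)$. Every arithmetic subgroup of ${\rm PU}(2,1)$ lies in such a $\Gamma$ ([BP], 1.2 and 1.4). For given $k$, $\ell$ and $v_o$, a {\it class} is a group $G$ together with a $\oG(k)$-orbit of coherent collections. It is {\it nonempty} if $\Gamma$ contains the fundamental group of a fake projective plane.

\para{1.3.} We shall prove that nonempty classes exist for exactly nine pairs $(k,\ell)$, five with $d=1$ and four with $d=2$. When a place $v_o$ is fixed, in any way, for each pair, there are exactly twenty-eight nonempty classes. They are listed in Theorem 7.2, which is Theorem 9.13 of [PY]. For one of the nine pairs the two choices of $v_o$ are not equivalent; see 7.3.

\para{1.4.} In [PY] the fields are determined first, and torsion is examined afterwards. The class number of $\ell$ is controlled there by the Brauer--Siegel inequality, several regulator bounds, and repeated passage to Hilbert class fields, one degree at a time. A machine search then produces the candidate fields. Stover [Sto] streamlined this argument for the lattice of least covolume, but relies on [PY] for large degrees.

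We make two changes. First, we treat torsion at the outset, for all fields at once (Proposition 3.4). This improves the volume inequality by a factor $3$, and by a factor $6$ for matrix algebras. Second, we observe that only the relative class number of $\ell/k$ matters. It is a value of the same $L$-function that occurs in the volume, and the two are compared by the monotonicity of the completed $L$-function (Lemma 4.1). No regulator appears. Twenty-five fields $\ell$ are left, and they and their $L$-values can be found by hand.

Some of the ingredients are borrowed. Lemma 3.2 is essentially 8.7 of [PY]. The twisting of an involution in Lemma 3.3 comes from 9.11 of [PY], where five particular pairs are treated. The subgroups used in 7.1 are those of [PY], with shorter proofs that they are torsion-free. The positivity argument behind Lemma 4.1 is standard in work on class numbers of CM fields; see Stark [St].

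\para{1.5.} We use the arithmeticity theorem, Prasad's volume formula (recalled in 2.2), class field theory, and the standard theory of algebraic groups over local and global fields ([Ti], [PlR]). We also quote the following three results. None of the results of [PY] is assumed.

\smallskip
(A) ([O], Table 2; [V].) A totally complex field of degree at least $12$, $18$, $32$ has root discriminant greater than $7.3$, $9.2$, $11.9$ respectively. A totally real field has root discriminant greater than $7.9$ in degree $6$ and greater than $9.3$ in higher degree, and has discriminant at least $14641$ in degree $5$. The totally real cubic fields of discriminant at most $201$ have discriminants $49$, $81$, $148$, $169$. The totally real quartic fields of discriminant at most $3349$ are the eleven named in 5.2.

\smallskip
(B) (Rogawski [Ro], Theorem 15.3.1.) If $A$ is a division algebra, then $H^1(\Lambda',\bC)=0$ for every congruence subgroup $\Lambda'$ of $G(k)$.

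\smallskip
(C) (Cartwright and Steger [CS].) If $A$ is a matrix algebra over one of
$$\bQ(\zeta_5),\quad \bQ(\sqrt{-1},\sqrt{-3}),\quad \bQ(\sqrt{-2},\sqrt{-3}),\quad \bQ(\sqrt{-3},\sqrt{-11}),$$
then every class is empty.

\smallskip
The proof of (C) is computer-assisted, and we do not simplify it. It is an outside input to [PY] as well, where the work of Cartwright and Steger is invoked for these four fields and two more. We use it only in the last line of 6.1. The classification for division algebras does not depend on it.

\sect{2. Preliminaries}

\para{2.1.} Let $D_k$ and $D_\ell$ be the absolute discriminants, and $f=D_\ell/D_k^2$. Let $h_k$ and $h_\ell$ be the class numbers, $h^-=h_\ell/h_k$, and $w$ the number of roots of unity in $\ell$. The words split, inert and ramified refer to $\ell/k$, and $q=q_v$ is the norm of a finite place $v$ of $k$. Put $L(s)=\zeta_\ell(s)/\zeta_k(s)$ and
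$$\Delta=\frac{D_k^4f^{5/2}}{(16\pi^5)^d},\qquad \mu=\Delta\,\zeta_k(2)L(3)=4^{-d}\zeta_k(-1)L(-2).$$
The last equality follows from the functional equations. Every Euler factor of $\zeta_k(2)L(3)$ exceeds $1$.

Fix $G$ and $(P_v)$. Let $\Lambda=G(k)\cap\prod P_v$, and let $\oL$ be its image in $\Gamma$. Let $\cT_0$ be the set of finite places where $G$ is anisotropic. These are the places above which $A$ ramifies, so $\cT_0$ is empty exactly when $A$ is a matrix algebra. Let $S$ consist of $\cT_0$ and the split places where $P_v$ is an Iwahori subgroup.

\para{2.2.} Let $M_v$ be the reductive quotient of $P_v$. Prasad's formula ([P], Theorem 3.7, with [BP], \S4) states that
$$\chi(\Lambda)=3\Delta\prod_v \frac{q^{(\dim M_v+m_v)/2}}{\#M_v(\bF_q)},$$
where $m_v=3$ if $v$ is ramified and $m_v=8$ otherwise. Divide the factor at $v$ by the Euler factor of $\zeta_k(2)L(3)$, and also by $3$ if $v\in S$. Call the result $e_v$. Then $\chi(\Lambda)=3^{1+\#S}\mu\prod e_v$, with the following values.
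$$\begin{array}{llll}
v&P_v&M_v(\bF_q)&e_v\\ \hline
\text{in }\cT_0&G(k_v)&\text{order }q^2+q+1&(q-1)^2(q+1)/3\\
\text{other split}&\text{hyperspecial}&{\rm SL}_3&1\\
&\text{edge}&{\rm GL}_2&q^2+q+1\\
&\text{Iwahori}&\text{order }(q-1)^2&(q+1)(q^2+q+1)/3\\
\text{inert}&\text{hyperspecial}&{\rm SU}_3&1\\
&\text{other maximal}&{\rm U}_2&q^2-q+1\\
&\text{Iwahori}&\text{order }q^2-1&q^3+1\\
\text{ramified}&\text{maximal}&{\rm SL}_2\text{ or }{\rm PGL}_2&1\\
&\text{Iwahori}&\text{order }q-1&q+1
\end{array}$$
Thus $e_v\geqslant1$ always, and $e_v$ is an integer for $v\notin S$.

The {\it type} of a parahoric subgroup is its $G(k_v)$-conjugacy class. At a non-split place the building is a tree with two types of vertices, and $\oG(k_v)$ preserves all types. A hyperspecial vertex of this tree lies on $q^3+1$ edges, and any other vertex on $q+1$. At a split place outside $\cT_0$, an element of $\oG(k_v)={\rm PGL}_3(k_v)$ rotates the three types of vertices, and the three types of edges, by the valuation of its determinant. By strong approximation, {\it $G(k)$ acts transitively on the coherent collections with prescribed types.}

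\para{2.3.} Let $\ell^1$ be the group of elements of $\ell$ of norm $1$ over $k$. Every element of $\oG(k)$ lifts to $U(k)$: it is represented by a $y\in A^\times$ with $y\sigma(y)=a\in k^\times$, and then $ay/\Nrd(y)$ is unitary. The reduced norm $U(k)\to\ell^1$ is onto, by the Hasse principle for $G$. It therefore induces a surjection
$$\delta:\oG(k)\longrightarrow \ell^1/(\ell^1)^3,$$
whose kernel is the image of $G(k)$.

Let $I_0$ be the group of fractional ideals $\fa$ of $\ell$ with $\fa\bar\fa=1$. It is free abelian, with one generator $\fp/\bar\fp$ for each split place. Let $I$ be its quotient by the generators belonging to $S$. Let $J_0$ and $J$ be the cokernels of $\ell^1\to I_0$ and $\ell^1\to I$. Writing these four groups additively, put
$$c_0=\#(J_0/3J_0),\qquad c=\#(J/3J).$$
The group $J_0$ maps to the kernel of the norm $Cl(\ell)\to Cl(k)$, which has order $h^-$. The kernel of this map is killed by $2$, since $\fa=(a)$ and $\fa\bar\fa=1$ give $\fa^2=(a/\bar a)$. So the $3$-primary parts of the torsion groups $J_0$ and $J$ are finite, and
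$$c\mid c_0\mid h^-.$$

Suppose that $(P'_v)$ is coherent and that each $P'_v$ is $\oG(k_v)$-conjugate to $P_v$. The types of the two collections differ by an element of $I/3I$, whose image in $J/3J$ we call the {\it invariant} of $(P'_v)$. By 2.2 and the surjectivity of $\delta$, {\it the collections are $\oG(k)$-conjugate if and only if this invariant vanishes.}

\para{2.4. Proposition.} {\it The map $\delta$ identifies $\Gamma/\oL$ with the kernel $\Sigma$ of $\ell^1/(\ell^1)^3\to I/3I$, and $\#\Sigma=\gcd(3,w)\,3^{\#S}c$. The number $N=3/\chi(\Gamma)$ satisfies}
\begin{equation}
N\mu\prod_v e_v=c.
\end{equation}

\pf An element $g\in\oG(k)$ preserves the type of every $P_v$ exactly when $\delta(g)\in\Sigma$. Such a $g$ can be multiplied into $\Gamma$ by an element of $G(k)$. Since $P_v$ is its own normalizer in $G(k_v)$, the first assertion follows.

The kernel of $\ell^1\to I$ is isomorphic to $\bZ/w\times\bZ^{\#S}$, and its image $I'$ is free. The kernel of $I'/3I'\to I/3I$ is the $3$-torsion of $J$, of order $c$. This gives $\#\Sigma$. Finally, $\chi(\oL)=\gcd(3,w)\chi(\Lambda)$, and (1) follows from 2.2. \qed

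\smallskip
If the class is nonempty, then $N=[\Gamma:\Pi]$ is an integer. It is divisible by the order of every finite subgroup of $\Gamma$, since such a subgroup acts freely on $\Gamma/\Pi$.

\sect{3. Elements of finite order}

\para{3.1. Lemma.} {\it Let $A$ be a division algebra, and let $x\in U(k)$ represent an element $g\in\oG(k)$ of prime order $p$. If $p=3$, then $x$ has irreducible reduced characteristic polynomial $X^3-\Nrd(x)$; in particular $\delta(g)\ne1$. If $p\ne3$, then $p\equiv1\pmod 3$ and $p\mid D_\ell$.}

\pf Every noncentral element of $A$ generates a cubic field over $\ell$, and $x^p\in\ell$. This settles the case $p=3$. If $p\ne3$, then $x^3/\Nrd(x)$ is a noncentral $p$-th root of unity, so $[\ell(\zeta_p):\ell]=3$. This degree divides $p-1$, and equals $p-1$ when $p\nmid D_\ell$. \qed

\para{3.2. Lemma.} {\it If $A$ is a matrix algebra, then $\Gamma$ contains an element of order $w$.}

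\pf By class field theory there is a $b\in k^\times$, positive at the real places other than $v_o$, such that $-b$ is a local norm from $\ell$ at every finite place. Choose $a\in k^\times$ negative only at $v_o$. By 1.2 we may take $\sigma$ to be adjoint to the hermitian form $\langle1,b,a\rangle$.

The plane $\langle1,b\rangle$ is isotropic at every finite place. Hence $g={\rm diag}(1,1,\zeta_w)$ centralizes a maximal $k_v$-split torus of $G$, for every finite $v$. Being of finite order, $g$ fixes the corresponding apartment pointwise, so it normalizes a parahoric subgroup of each type. It normalizes $P_v$ itself for almost all $v$. By 2.2, a conjugate of $g$ lies in $\Gamma$. \qed

\para{3.3. Lemma.} {\it Let $\lambda\in\ell^1$ and $F=X^3-\lambda$. Assume that $F$ has at most one root in $\ell$, and no root in the completions of $\ell$ above $\cT_0$. Assume that for each non-split finite $v$, some $x_v\in U(k_v)$ with characteristic polynomial $F$ normalizes a parahoric subgroup of the type of $P_v$. Then a single $x\in U(k)$ with reduced characteristic polynomial $F$ does so for all these $v$.}

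\pf Let $E=\ell[X]/(F)$, let $x$ be the class of $X$, and extend conjugation to $E$ by $\bar x=x^{-1}$. The roots of $F$ have absolute value $1$ in every complex embedding. So the fixed algebra $E_0$ is a product of totally real fields, and $E=E_0\otimes_k\ell$. By hypothesis, some factor of $E_0$ has degree at least $2$ over $k$.

We may embed $E$ in $A$ and extend its conjugation to an involution $\sigma_1$ of $A$. For a matrix algebra, take $A={\rm End}_\ell(E)$ with the form ${\rm Tr}_{E/\ell}(y\bar z)$. For a division algebra, $E$ is a cubic field which splits $A$, hence embeds in it, and the conjugation extends by [KMRT], Theorem 4.14.

For $a\in E_0^\times$ put $\sigma_a(y)=a\sigma_1(y)a^{-1}$. These are all the involutions of $A$ which extend the conjugation of $E$. The isomorphism class of $(A,\sigma_a,x)$ depends only on $a$ modulo norms from $E$. The same statements hold over each $k_v$.

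We choose an id\`ele $(a_v)$ of $E_0$. At a split place take $a_v=1$. At a non-split finite place, $x$ and $x_v$ are conjugate matrices, so for a suitable $a_v$ the local triple $(A_v,\sigma_{a_v},x)$ is isomorphic to $(A_v,\sigma,x_v)$. Then $x$ normalizes a parahoric subgroup of the required type. For almost all $v$ this type is hyperspecial and $a_v=1$ already has this property; there we take $a_v=1$. At a real place, $\sigma_{a_v}$ is adjoint to a diagonal form, whose three signs can be prescribed through those of $a_v$. Make the form definite for $v\ne v_o$.

By class field theory, $(a_v)$ is the product of an element $a\in E_0^\times$ and an id\`elic norm from $E$ if, for each factor of $E_0$, the product of the local norm residue symbols is $1$. We arrange this by choosing the three signs at $v_o$. If the resulting form at $v_o$ is definite, we reverse two signs belonging to the same factor of $E_0$. This preserves the products and makes the form indefinite. Now $(A,\sigma_a)\cong(A,\sigma)$ by 1.2, and $x$ is the required element. \qed

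\para{3.4. Proposition.} {\it For a nonempty class,
$$m=\frac{c_0}{\mu\prod_{v\in S}e_v}$$
is an integer divisible by $3$. If $A$ is a matrix algebra, it is divisible by $6$.}

\pf By (1), $m=(c_0/c)\,N\prod_{v\notin S}e_v$, a product of integers. For a matrix algebra, $w\mid N$ by Lemma 3.2. So it suffices to prove that $3\mid m$. We may assume that $c=c_0$ and that $3\nmid e_v$ for all $v\notin S$. If $S$ is empty, then $A$ is a matrix algebra, and we may also assume that $3\nmid w$. We shall find an element of order $3$ in $\Gamma$.

If $S$ is empty, take $\lambda=1$. Otherwise, the equality $c=c_0$ says that the generators belonging to $S$ vanish in $J_0/3J_0$. So there is a $\lambda\in\ell^1$ whose valuation is prime to $3$ above $S$ and divisible by $3$ elsewhere. In both cases $F=X^3-\lambda$ satisfies the conditions on roots in Lemma 3.3.

Let $v$ be non-split. For the form $\langle1,1,1\rangle$, the matrix
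$$\begin{pmatrix}0&0&\lambda\\1&0&0\\0&1&0\end{pmatrix}$$
is unitary and has order $3$ in $\oG(k_v)$. It fixes a vertex of the tree, and a hyperspecial one if $v$ is inert. If $q\not\equiv-1\pmod3$, the number of edges at this vertex is prime to $3$. The matrix then fixes an edge, and serves as $x_v$ for every type.

If $q\equiv-1\pmod3$, then since $3\nmid e_v$, either $P_v$ is hyperspecial, and the same matrix serves, or $v$ is ramified and $P_v$ is maximal. In the latter case $3$ divides $\#M_v(\bF_q)$ but not $q$, so $P_v$ contains an element $y$ of order $3$. Cubing is bijective on the local norm-one group $\ell_v^1$. Hence $y$ is not scalar, so its eigenvalues are $1,\zeta_3,\zeta_3^2$, and we can take $x_v=\lambda^{1/3}y$.

Lemma 3.3 now gives $x\in U(k)$, of order $3$ in $\oG(k)$. At a split place $v\notin\cT_0$, it fixes a point of the building. If $v\in S$, it rotates the types, so it stabilizes a chamber. If $v\notin S$, it preserves the types, so it fixes a vertex. In the latter case it also fixes an edge if $P_v$ is of edge type, because then $3\nmid q^2+q+1$. Thus $x$ normalizes a coherent collection $(P'_v)$ with each $P'_v$ conjugate to $P_v$ under $\oG(k_v)$.

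It remains to make the invariant of $(P'_v)$ vanish. At finitely many split places we may conjugate $P'_v$ by elements of the centralizer of $x$, on which the determinant is the norm from $E$. This changes the invariant by the class of $\fa/\bar\fa$, where $\fa$ is the norm of an arbitrary ideal of $E$. Such norms represent all ideal classes of $\ell$, because $E$ either has $\ell$ as a factor or is a field totally ramified above $S$. The map $\fa\mapsto\fa/\bar\fa$ from $Cl(\ell)$ to $J$ is onto. So the invariant can be made zero, and a conjugate of $x$ lies in $\Gamma$. \qed

\sect{4. An upper bound for the discriminant}

\para{4.1. Lemma.} {\it For every pair $(k,\ell)$ we have $h^-D_\ell^{3/2}<2w(4\pi^4)^d\mu$.}

\pf The completed $L$-function
$$\xi(s)=(D_\ell/D_k)^{s/2}\Big(\pi^{-(s+1)/2}\,\Gamma\big(\tfrac{s+1}2\big)\Big)^dL(s)$$
is entire of order $1$, satisfies $\xi(s)=\xi(1-s)$, and has its zeros $\rho$ in the strip $0\leqslant{\rm Re}\,\rho\leqslant1$. By Hadamard's theorem, $\xi'(s)/\xi(s)=\sum_\rho{\rm Re}\,(s-\rho)^{-1}>0$ for real $s>1$. So $\xi(1)\leqslant\xi(2)$. By the class number formula this reads
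$$\frac{2^dh^-}{Qw}\leqslant\frac{D_\ell}{D_k}\cdot\frac{L(2)}{(2\pi)^d},$$
where $Q\leqslant2$ is the unit index ([W], Chapter 4). Comparing Euler factors gives $L(2)<\zeta_k(2)L(3)$. Now use $\mu=D_\ell^{5/2}D_k^{-1}(16\pi^5)^{-d}\zeta_k(2)L(3)$. \qed

\para{4.2. Proposition.} {\it If the class is nonempty, then either $\ell=\bQ(\sqrt{-23})$, or $c_0=1$ and $\Delta<7/32$.}

\pf For $v\in\cT_0$, the product of $e_v$ and the Euler factor of $\zeta_k(2)L(3)$ at $v$ is $q^5/(3(q^2+q+1))\geqslant32/21$. If $\cT_0$ is empty, then $m\geqslant6$. In both cases Proposition 3.4 gives
\begin{equation}
\mu\leqslant c_0/3,\qquad \Delta<7c_0/32.
\end{equation}

Suppose that $c_0>1$, so that $3$ divides $h^-$ and $h_\ell$. Let $r=D_\ell^{1/2d}$. This is also the root discriminant of the Hilbert class field of $\ell$, whose degree is $2dh_\ell$. Since $\mu\leqslant h^-/3$, Lemma 4.1 gives
$$r^3<4\pi^4(2w/3)^{1/d}.$$
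If $d=1$, then $w=2$ and $r<8.1$. If $d\geqslant2$, then $\phi(w)\leqslant2d$ gives $w\leqslant4d^2$, so $2w/3<4^d$ and $r<11.6$. In both cases (A) gives $h_\ell<9$. Hence $c_0=3$.

Now (2) says that $D_\ell^2f^{1/2}<\frac{21}{32}(16\pi^5)^d$. So $r<8.4$, and (A) gives $6d<18$. If $d=1$, then $D_\ell\leqslant25$, and in this range only $\bQ(\sqrt{-23})$ has class number divisible by $3$.

If $d=2$, then $7.3^4f^{1/4}<D_\ell f^{1/4}<3967$, so $f<4$. By the congruence in 5.1 below, $f=1$, and so $D_k<63$. By genus theory, $\ell$ is the compositum of two imaginary quadratic fields whose discriminants have product $D_k$. These discriminants are at most $20$ in absolute value, so both class numbers are prime to $3$. But $h^-$ is their product up to a power of $2$, a contradiction. \qed

\sect{5. Determining $(k,\ell)$}

\para{5.1.} We now find all pairs with $\Delta<7/32$. For $d=1$ the inequality says that $D_\ell\leqslant16$. It gives $D_k^{1/d}<8.4$ for every $d$, and $D_k^{1/6}<7.9$ for $d=6$. So $d\leqslant5$ by (A), and
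\begin{equation}
D_kf^{5/8}<48,\ \ 401,\ \ 3349,\ \ 28011\quad\text{for}\quad d=2,\ 3,\ 4,\ 5.
\end{equation}

Let $\eta$ be the quadratic character of $\ell/k$. Its conductor $\ff$ has norm $f$. An odd prime divides $\ff$ at most once, and $\eta$ is then the quadratic residue symbol on the local units. An even prime dividing $\ff$ divides it at least twice. For a unit $u$ of $k$, reciprocity gives
\begin{equation}
\prod_{v\mid\ff}\eta_v(u)=N_{k/\bQ}(u).
\end{equation}
Taking $u=-1$, we get $(-1)^df\equiv0$ or $1\pmod4$. In particular $f\geqslant3$ for odd $d$. For $d=5$ this gives $D_k<14100$, which is impossible.

If $f$ is odd, then $\ff$ determines $\ell$, provided that $k$ has no totally real unramified quadratic extension. The proviso holds for $\bQ(\sqrt5)$ and $\bQ(\sqrt2)$, and by (A) for the cubic and quartic fields below.

\para{5.2.} Let $d=4$. By (3), $k$ is the real subfield of $\bQ(\zeta_{15})$, $\bQ(\zeta_{20})$ or $\bQ(\zeta_{24})$, of discriminant $1125$, $2000$ or $2304$, or it is one of the following.
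$$\begin{array}{rl@{\qquad}rl}
725&X^4-X^3-3X^2+X+1&2225&X^4+X^3-5X^2-2X+4\\
1600&X^4-6X^2+4&2525&X^4+2X^3-4X^2-5X+5\\
1957&X^4-4X^2+X+1&2624&X^4-2X^3-3X^2+2X+1\\
2048&X^4-4X^2+2&2777&X^4-X^3-4X^2+X+2
\end{array}$$
Each of these polynomials has value $-1$ at $X=1$. So each of the eight fields has a unit of norm $-1$, and (4) forbids $f=1$. Thus $f=1$ gives only the three cyclotomic fields.

If $f\geqslant4$, then $D_k=725$ and $f\leqslant9$, or $D_k=1125$ and $f\leqslant5$. The first field has no prime of norm below $11$. The second has no prime of norm $2$, and for $f=5$ the unit $(1+\sqrt5)/2\equiv3\pmod\ff$ violates (4).

\para{5.3.} Let $d=3$. Then $D_k=49,\ 81,\ 148,\ 169$, with $f\leqslant28,\ 12,\ 4,\ 3$ respectively. In the first field the primes in this range have norms $7$, $8$, $13$, $27$. So $f=7$ or $27$, and $\ell=\bQ(\zeta_7)$ or $k(\sqrt{-3})$. In the second the norms are $3$ and $8$, so $f=3$ and $\ell=\bQ(\zeta_9)$. The last two fields have no prime of norm $3$. For $D_k=148$ the prime $2$ is totally ramified, so $f=4$ would give $-1\equiv1\pmod\ff$, contrary to (4).

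\para{5.4.} Let $d=2$. If $f=1$, then $\ell$ is the compositum of two imaginary quadratic fields with coprime discriminants whose product is $D_k<48$. So $D_k=12$, $21$, $24$, $28$, $33$ or $44$. If $f\geqslant4$, then $D_k=5,\ 8,\ 12,\ 13,\ 17$, with $f\leqslant37,\ 17,\ 9,\ 8,\ 5$ respectively.

For $D_k=5$, 5.1 leaves $f=5,9,16,29$. The unit $(1+\sqrt5)/2$ has norm $-1$ and is a square modulo the primes of norm $29$, so $f\ne29$. For $D_k=8$, it leaves $f=9$, $f=17$ and powers of $2$. Over each of these two fields there are just two totally complex quadratic extensions unramified at the odd primes. One is $k(\sqrt{-1})$. The other is $k(\sqrt{-2})$ with $f=64$, respectively $k(\sqrt{-2-\sqrt2})$ with $f=32$, and is out of range.

For $D_k=12$ we would have $f=4$ or $8$. As $k(\sqrt{-1})/k$ is unramified at all finite places, the real subfield of $\ell(\sqrt{-1})$ would be a quartic field of discriminant $576$ or $1152$, contrary to (A). For $D_k=13$ there is no prime of norm $2$ or $5$. For $D_k=17$ there is none of norm $5$, and $f=4$ violates (4) with $u=-1$, since the dyadic completions are $\bQ_2$.

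\para{5.5.} Together with $\bQ(\sqrt{-23})$, we have obtained the following fields, up to isomorphism. Where $1/\mu$ is an integer, $q_0$ denotes the least norm of a split place.
$$\begin{array}{lrrcccr}
\ell&D_k&f&\zeta_k(-1)&L(-2)&\mu&q_0\\ \hline
\bQ(\sqrt{-3})&1&3&-1/12&-2/9&1/216&7\\
\bQ(\sqrt{-1})&1&4&-1/12&-1/2&1/96&5\\
\bQ(\sqrt{-7})&1&7&-1/12&-16/7&1/21&2\\
\bQ(\sqrt{-2})&1&8&-1/12&-3&1/16&3\\
\bQ(\sqrt{-11})&1&11&-1/12&-6&1/8&3\\
\bQ(\sqrt{-15})&1&15&-1/12&-16&1/3&2\\
\bQ(\sqrt{-23})&1&23&-1/12&-48&1&2\\ \hline
\bQ(\zeta_5)&5&5&1/30&4/5&1/600&11\\
\bQ(\sqrt{-3},\sqrt{-15})&5&9&1/30&32/9&1/135&4\\
\bQ(\sqrt{-1},\sqrt{-5})&5&16&1/30&15&1/32&5\\
\bQ(\sqrt{-1},\sqrt{-2})&8&4&1/12&3/2&1/128&9\\
\bQ(\sqrt{-3},\sqrt{-6})&8&9&1/12&92/9&23/432&\\
\bQ(\sqrt{-7+4\sqrt2})&8&17&1/12&64&1/3&2\\
\bQ(\sqrt{-1},\sqrt{-3})&12&1&1/6&1/9&1/864&13\\
\bQ(\sqrt{-3},\sqrt{-7})&21&1&1/3&32/63&2/189&\\
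\bQ(\sqrt{-2},\sqrt{-3})&24&1&1/2&2/3&1/48&3\\
\bQ(\sqrt{-1},\sqrt{-7})&28&1&2/3&8/7&1/21&2\\
\bQ(\sqrt{-3},\sqrt{-11})&33&1&1&4/3&1/12&3\\
\bQ(\sqrt{-1},\sqrt{-11})&44&1&7/6&3&7/32&\\ \hline
\bQ(\zeta_7)&49&7&-1/21&-64/7&1/147&8\\
\bQ(\zeta_7+\zeta_7^{-1},\sqrt{-3})&49&27&-1/21&-2408/9&43/216&\\
\bQ(\zeta_9)&81&3&-1/9&-104/27&13/1944&\\ \hline
\bQ(\zeta_{15})&1125&1&4/15&128/45&2/675&\\
\bQ(\zeta_{20})&2000&1&2/3&12&1/32&5\\
\bQ(\zeta_{24})&2304&1&1&46/3&23/384&
\end{array}$$

All but one of these fields are abelian. For them $\zeta_k(-1)$ and $L(-2)$ are products of the Dirichlet values $L(1-n,\psi)=-B_{n,\psi}/n$, where the generalized Bernoulli number $B_{n,\psi}$ is a short finite sum ([W], Proposition 4.1 and Theorem 4.2).

The exception is $\ell=\bQ(\sqrt{-7+4\sqrt2})$. It is generated over $k$ by a root of $X^2-X+2-\sqrt2$, so the place of norm $2$ splits. Let $\cT_0$ consist of this place, and take all $e_v=1$. By Lemma 3.1, $\oL\cong\Lambda$ is torsion-free, so $\chi(\Lambda)=9\mu$ is an integer. We have $0.203<\Delta<0.204$, $\zeta_k(2)=\pi^4/(48\sqrt2)<1.44$, and $L(3)\leqslant\frac87(\frac78\zeta(3))^2<1.27$. Hence $0.3<\frac{32}{21}\Delta<\mu<0.38$, and $\mu=1/3$.

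\sect{6. The group $G$ and the types of the $P_v$}

Assume in this section that the class is nonempty. Since every $3e_v$ is an integer, Proposition 3.4 shows that the numerator of $\mu$ is a power of $3$. So only the rows of 5.5 in which $1/\mu$ is an integer can occur.

\para{6.1. Proposition.} {\it $A$ is a division algebra.}

\pf Suppose that $A$ is a matrix algebra. If $d=1$, the hermitian form is an indefinite rational quadratic form in six variables. It is then isotropic, and $\Gamma$ is not cocompact. So $d\geqslant2$, $c_0=1$, and $1/\mu=m\prod_{v\in S}e_v$ with $6\mid m$. In particular $1/\mu$ is even, so it is one of $600$, $32$, $128$, $864$, $48$, $12$.

The number $q^2+q+1$ is not divisible by $2$, $5$ or $9$, so it has a prime factor greater than $5$. Hence $S$ is empty, and $3$ divides $1/\mu$. This leaves the four fields excluded by (C). \qed

\para{6.2.} Now $\cT_0$ is nonempty, and Proposition 3.4 gives
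$$(q_0-1)^2(q_0+1)\leqslant c_0/\mu.$$
Exactly nine rows of 5.5 satisfy this inequality. They are $\bQ(\sqrt{-a})$ for $a=1,2,7,15,23$, and the following four, which we name as in [PY]:
$$\begin{array}{ll}
\cC_2:\ \bQ(\sqrt{-3},\sqrt{-15}),\qquad&\cC_{10}:\ \bQ(\sqrt{-7+4\sqrt2}),\\
\cC_{18}:\ \bQ(\sqrt{-2},\sqrt{-3}),&\cC_{20}:\ \bQ(\sqrt{-1},\sqrt{-7}).
\end{array}$$
In each case there is a unique split place $\fv$ of norm $q_0$.

Suppose first that $a\ne23$ or $d=2$. Then $3\nmid h_\ell$ (by (A) when $d=2$), so $c=c_0=1$. Every split $v\ne\fv$ has $q\geqslant7$, so $e_v\geqslant57$ unless $P_v$ is hyperspecial. As $\prod_{v\in S}e_v\leqslant1/(3\mu)\leqslant45$, we get $S=\cT_0=\{\fv\}$. For $a=23$ we have $\prod_{v\in S}e_v\leqslant1$, and again $S=\cT_0=\{\fv\}$. Here too $c=1$, because a prime above $2$ generates the class group, of order $3$.

Thus $G$ is unique for each pair, by 1.2. By 2.3, the class is determined by the $\oG(k_v)$-conjugacy classes of the $P_v$. Equation (1) becomes
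$$N\prod_{v\ne\fv}e_v=n,\qquad n=\frac1{\mu e_\fv},$$
where $n=3,3,21,3,1$ for $a=1,2,7,15,23$, and $n=9,3,9,21$ for $\cC_2$, $\cC_{10}$, $\cC_{18}$, $\cC_{20}$. So $P_v$ is hyperspecial at all split $v\ne\fv$.

At a non-split place, $e_v>1$ can divide $9$ or $21$ only if $q=2$, or if $v$ is inert, $P_v$ is maximal and $q=3$ or $5$. (There is no place of norm $8$, as $d\leqslant2$.) The condition $\prod_{v\ne\fv}e_v\mid n$ therefore allows at most one $v\ne\fv$ with $e_v>1$, as follows.

\smallskip
$\bullet$ For $a=1,2$: an Iwahori subgroup at the ramified place $2$, with $e_v=3$.

$\bullet$ For $a=7$: a non-hyperspecial maximal subgroup at $3$ or at $5$, with $e_v=7$ or $21$.

$\bullet$ For $\cC_{18}$: a non-hyperspecial maximal or an Iwahori subgroup at the inert place $\fv_2$ of norm $2$, with $e_v=3$ or $9$.

$\bullet$ For $\cC_{20}$: a non-hyperspecial maximal subgroup at one of the two inert places $\fv_3'$, $\fv_3''$ of norm $3$, with $e_v=7$.

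\smallskip
Finally, there are two choices at each ramified place where $P_v$ is maximal. The number of ramified places is two for $a=15$, zero for $\cC_{18}$ and $\cC_{20}$, and one otherwise. We arrive at the twenty-eight classes tabulated in Theorem 7.2.

\sect{7. The twenty-eight classes}

\para{7.1. Proposition.} {\it Each of the classes found in {\rm 6.2} is nonempty.}

\pf It suffices to find a torsion-free subgroup $\Pi$ of index $N$ in $\Gamma$ which contains the image of a congruence subgroup. Indeed, $\Pi$ is cocompact because $A$ is a division algebra, and $\chi(\Pi)=3$. By (B) and Poincar\'e duality $b_1=b_3=0$, so $b_2=1$.

By Proposition 2.4, $[\Gamma:\oL]=\#\Sigma$ is $9$ for $\cC_2$ and $\cC_{18}$, and $3$ otherwise. By Lemma 3.1, an element of $\Gamma$ of prime order either has order $3$ and lies outside $\oL$, or has order $7$. The latter is possible only for $a=7$ and $\cC_{20}$.

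Suppose that $v$ is inert and $P_v$ is maximal but not hyperspecial. The stabilizer of $P_v$ in $U(k_v)$ preserves a lattice, and acts on its reduction through block triangular matrices with diagonal part ${\rm U}_2(\bF_q)\times{\rm U}_1(\bF_q)$. This group has order $q(q-1)(q+1)^3$. We draw two conclusions.

\smallskip
(i) If $q=3$ or $5$, then $\Gamma$ has no element of order $7$. So order $7$ can occur only in the classes with $N=21$.

(ii) If $x\in U(k)$ represents an element of order $3$ of $\Gamma$, then $X^3-\Nrd(x)$ has a root in $\bF_{q^2}$. That is, $\Nrd(x)$ reduces to a cube in $\bF_{q^2}$.

\smallskip
In the seventeen classes with $N=\#\Sigma$, take $\Pi=\oL$.

In the three classes with $N=21$ we have $q_\fv=2$, and $G(k_\fv)$ has a normal pro-$2$ subgroup of index $7$. Let $\Pi$ be the image of its intersection with $\Lambda$. It has index $7$ in $\oL$ by strong approximation, and has no element of order $7$.

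In the class with $N=3$ for $\cC_{18}$, let $\Pi$ be the inverse image of $\langle\zeta_3\rangle\subset\Sigma$. It is torsion-free by (ii), since $\zeta_3$ is not a cube in $\bF_4$.

The remaining seven classes have $N=1$, and we take $\Pi=\Gamma$. Suppose that $x\in U(k)$ represents an element of order $3$ of $\Gamma$. Then $\lambda=\Nrd(x)$ represents a nontrivial element of $\Sigma$. We reach a contradiction in each case.

For $a=1$, $a=2$ and $\cC_{18}$, the element $x$ fixes an edge of the tree at a place with $q=2$. In a Witt basis, the stabilizer of this edge in $U(k_v)$ is a pro-$2$ group extended by the matrices ${\rm diag}(\alpha,\beta,\bar\alpha^{-1})$ with $\alpha^3=\beta^3=1$. As $q=2$, we have $\bar\alpha^{-1}=\alpha$. By Sylow's theorem, $x$ is conjugate to a scalar multiple of such a matrix. So it has a repeated eigenvalue, contrary to Lemma 3.1.

For $a=7$, the group $\Sigma$ is generated by $(1+\sqrt{-7})/(1-\sqrt{-7})$. This element has norm $1$ and trace $-3/2\equiv1\pmod5$. It therefore has order $6$ in $\bF_{25}^\times$ and is not a cube there, contrary to (ii).

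For $a=23$, let $\fp$ lie above $2$ and write $(\lambda)=(\fp/\bar\fp)^j\fa^3$. Since $\fp/\bar\fp$ generates the class group, $3\mid j$. Every $2$-adic unit is a cube, so $\lambda$ is a cube in $\ell_\fp=\bQ_2$. Then $\ell(x)\otimes_\ell\ell_\fp$ is not a field, although it lies in the division algebra $A\otimes_\ell\ell_\fp$. \qed

\smallskip
By strong approximation, every parahoric subgroup of $G(k_v)$ normalized by one of these groups $\Pi$ contains $P_v$. So each class even contains a plane for which $(P_v)$ is the smallest collection normalized by the fundamental group.

Let $\cT$ be the set consisting of $\fv$ and the places with $e_v>1$. Sections 4--6 and Proposition 7.1 prove the following.

\para{7.2. Theorem.} {\it Fake projective planes arise from exactly the nine pairs $(k,\ell)$ below. For each pair, and each choice of $v_o$, the nonempty classes are those in the table. With one $v_o$ fixed for each pair, there are exactly twenty-eight nonempty classes.}
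$$\begin{array}{|l|l|l|c|c|}
\hline
k&\ell&\cT&N&\text{classes}\\ \hline
\bQ&\bQ(\sqrt{-1})&\{5\}&3&2\\
&&\{2,5\}&1&1\\ \hline
\bQ&\bQ(\sqrt{-2})&\{3\}&3&2\\
&&\{2,3\}&1&1\\ \hline
\bQ&\bQ(\sqrt{-7})&\{2\}&21&2\\
&&\{2,3\}&3&2\\
&&\{2,5\}&1&2\\ \hline
\bQ&\bQ(\sqrt{-15})&\{2\}&3&4\\ \hline
\bQ&\bQ(\sqrt{-23})&\{2\}&1&2\\ \hline
\bQ(\sqrt5)&k(\sqrt{-3})&\{\fv\}&9&2\\ \hline
\bQ(\sqrt2)&k(\sqrt{-7+4\sqrt2})&\{\fv\}&3&2\\ \hline
\bQ(\sqrt6)&k(\sqrt{-3})&\{\fv\}&9&1\\
&&\{\fv,\fv_2\}&3\text{ or }1&2\\ \hline
\bQ(\sqrt7)&k(\sqrt{-1})&\{\fv\}&21&1\\
&&\{\fv,\fv_3'\}&3&1\\
&&\{\fv,\fv_3''\}&3&1\\ \hline
\end{array}$$

\para{7.3. Remark.} In 9.10 of [PY] the two choices of $v_o$ for a quadratic field $k$ are identified by means of the nontrivial automorphism of $k$. For $\cC_2$, $\cC_{18}$ and $\cC_{20}$ this automorphism extends to $\ell$, and the two choices give the same surfaces. For $\cC_{10}$ it does not extend, because $(-7+4\sqrt2)(-7-4\sqrt2)=17$ is not a square in $\bQ(\sqrt2)$. The commensurability class of an arithmetic lattice determines $(k,\ell,v_o)$ up to isomorphism, so here the two choices give incommensurable lattices. If they are counted separately, $\cC_{10}$ contributes four classes and the total is thirty. We have not examined how this bears on the enumeration of individual surfaces in [CS].

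\sect{References}

{\parindent=0pt\parskip=1.5mm

[BP] Borel, A., Prasad, G., {\it Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups.} Publ.\ Math.\ IHES {\bf 69} (1989), 119--171.

[CS] Cartwright, D.\,I., Steger, T., {\it Enumeration of the $50$ fake projective planes.} C.\,R.\ Acad.\ Sci.\ Paris, Ser.\ I {\bf 348} (2010), 11--13. See also their {\it Enumerating the fake projective planes: eliminating the matrix algebra cases} (preprint), and arXiv:1701.02452.

[Kl] Klingler, B., {\it Sur la rigidit\'e de certains groupes fondamentaux, l'arithm\'eticit\'e des r\'eseaux hyperboliques complexes, et les ``faux plans projectifs''.} Invent.\ Math.\ {\bf 153} (2003), 105--143.

[KMRT] Knus, M.-A., Merkurjev, A., Rost, M., Tignol, J.-P., {\it The book of involutions.} Amer.\ Math.\ Soc., Providence (1998).

[Mu] Mumford, D., {\it An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$.} Amer.\ J.\ Math.\ {\bf 101} (1979), 233--244.

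[O] Odlyzko, A.\,M., {\it Discriminant bounds.} Tables dated November 29, 1976, on the author's web page. See also his survey in S\'em.\ Th\'eor.\ Nombres Bordeaux {\bf 2} (1990), 119--141.

[PlR] Platonov, V.\,P., Rapinchuk, A.\,S., {\it Algebraic groups and number theory.} Academic Press (1994).

[P] Prasad, G., {\it Volumes of $S$-arithmetic quotients of semi-simple groups.} Publ.\ Math.\ IHES {\bf 69} (1989), 91--117.

[PY] Prasad, G., Yeung, S.-K., {\it Fake projective planes.} Invent.\ Math.\ {\bf 168} (2007), 321--370; Addendum, {\bf 182} (2010). We use the numbering of the combined version, arXiv:math/0512115.

[Ro] Rogawski, J.\,D., {\it Automorphic representations of unitary groups in three variables.} Annals of Math.\ Studies {\bf 123}, Princeton (1990).

[Sc] Scharlau, W., {\it Quadratic and hermitian forms.} Springer, Berlin (1985).

[St] Stark, H.\,M., {\it Some effective cases of the Brauer--Siegel theorem.} Invent.\ Math.\ {\bf 23} (1974), 135--152.

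[Sto] Stover, M., {\it Hurwitz ball quotients.} arXiv:1308.4353.

[Ti] Tits, J., {\it Reductive groups over local fields.} Proc.\ Sympos.\ Pure Math.\ {\bf 33} (1979), Part I, 29--69.

[V] Voight, J., {\it Enumeration of totally real number fields of bounded root discriminant.} Algorithmic Number Theory (ANTS VIII), Springer (2008), and the accompanying tables; arXiv:0802.0194.

[W] Washington, L.\,C., {\it Introduction to cyclotomic fields,} second edition. Springer, New York (1997).

[Ya] Yau, S.-T., {\it Calabi's conjecture and some new results in algebraic geometry.} Proc.\ Nat.\ Acad.\ Sci.\ USA {\bf 74} (1977), 1798--1799.

[Ye] Yeung, S.-K., {\it Integrality and arithmeticity of co-compact lattices corresponding to certain complex two-ball quotients of Picard number one.} Asian J.\ Math.\ {\bf 8} (2004), 107--130; Erratum, {\bf 13} (2009), 283--286.

}
\end{document}
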